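\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\title{Three Players Suffice:\\ Sequential Rationality Without a Mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Secure computation can replace a trusted mediator while approximately preserving Nash equilibrium. It does not by itself preserve sequential rationality, because a player who has witnessed cheating may have no reason to go on following the protocol. General sequentially rational implementations have required at least four players and have been confined to one-shot games.

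We show that three players suffice, in every finite multistage game. Given any sequential equilibrium with a mediator, we replace the mediator by $\mathrm{poly}(k)$ bits of private and public cheap talk. The outcome distribution is unchanged, and no player can gain more than $2^{-k}$ at any information set, on or off the equilibrium path. No punishment strategy, simultaneous channel or computational assumption is used. The result extends to coalitions comprising any minority of the parties. Neither the minority condition nor the slack can be removed.

The proof introduces a notion of security under which sequential equilibrium passes from the ideal world to the real one, and shows that with an honest majority every function can be computed with this security.
\end{abstract}

\tableofcontents

\section{Introduction}

A mediator who collects reports and hands out private advice can enlarge the set of equilibria of a game. Economists and cryptographers have both asked when the players can obtain the same outcomes by talking among themselves. The answer depends on how much rationality is demanded of the conversation.

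\subsection{Security and Nash Equilibrium}

For approximate Nash equilibrium, secure computation settles the matter. With private channels, a public channel and an honest majority, every function can be computed with negligible error and guaranteed output \cite{RB89}. A deviation from the protocol can then be simulated by a deviation against the mediator, so it brings at most a negligible gain \cite{ADGH06}.

This argument evaluates a deviation once, before the conversation starts. It takes for granted that the other players will carry out their instructions whatever they see.

\subsection{Security and Sequential Equilibrium}

Gradwohl, Livne and Rosen \cite{GLR10} asked whether a cryptographic protocol can instead be rational at every point of its execution. They observed that optimality after every history conflicts with the small failure probability of such protocols. They therefore proposed a weaker concept, and achieved it for certain mixtures of Nash equilibria of two-player games. Among the problems they left open were more players, collusion, and more general correlated equilibria.

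Adding a third player provides an honest majority, but an obstacle remains.

\begin{example}[Chicken with a bystander]\label{ex:chicken}
Players $P_1$ and $P_2$ each choose $C$ or $D$. Their payoffs, in units of $1/7$, are
\[
CC:(6,6),\qquad CD:(2,7),\qquad DC:(7,2),\qquad DD:(0,0).
\]
Player $P_3$ has no move. He receives $1$ if $DD$ is played and $0$ otherwise. The distribution $q$ that gives probability $1/2$ to $CC$ and $1/4$ to each of $CD$ and $DC$ is a correlated equilibrium.
\end{example}

Suppose the three players sample $q$ securely and $P_3$ is caught cheating. A standard protocol now lets the other two finish alone, for instance by having $P_1$ draw both recommendations. This is secure, since $P_1$ is known to be honest. It is not rational: having drawn $CC$, he will play $D$. Nor can the two do better by themselves, since their actions are independent given their conversation.

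A second obstacle is the one pointed out in \cite{GLR10}. A failure probability that is negligible at the outset need not be negligible once we condition on a rare view.

\section{Our Results}

We overcome both obstacles, using the solution concept of Kreps and Wilson \cite{KW82} with a negligible slack. Our main result, Theorem~\ref{thm:main}, says the following.

\begin{quote}\em
Consider a finite multistage game with a mediator and at least three players. The mediator can be replaced by $\mathrm{poly}(k)$ bits of cheap talk so that every sequential equilibrium outcome of the mediated game is exactly the outcome of a $2^{-k}$-sequential equilibrium of the new game.
\end{quote}

The game may have private information, hidden actions and chance moves. The mediator may have memory and may use irrational probabilities. The protocol depends on the mediator, but not on the payoffs or on the equilibrium. With $n$ parties and $t<n/2$, one protocol works for every partition of the parties into coalitions of size at most $t$, where each coalition acts as a single player.

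\subsection{Sequential Security}

We strengthen simulation-based security in two ways. Simulation must succeed from every view that arises in honest play, however unlikely that view is. In addition, an attack must almost always leave the other parties with views that could have arisen in honest play. We call such a protocol \emph{sequentially secure}. Theorem~\ref{thm:transfer} shows that it can stand in for a trusted party inside an arbitrary game.

\subsection{Drills}

The second requirement looks incompatible with guaranteed output, which is normally obtained by accusing and expelling cheaters. We reconcile the two by a compiler (Theorem~\ref{thm:compiler}).

Before the protocol starts, the parties hold a secret lottery which very rarely calls a \emph{drill}. In a drill, all but a minority of the parties receive their outputs at once, together with random scripts to recite. The minority is not told, and runs the protocol against the scripts. The lottery accepts only scripts that lead this minority to its correct outputs.

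Now consider $P_1$ in Example~\ref{ex:chicken} when he sees $P_3$ cheat. This never happens in an ordinary honest run, but it can happen in a drill. By Bayes' rule he concludes that the others are reciting. The transcript then tells him nothing about the action of $P_2$ beyond what his own recommendation implies, so he obeys. Player $P_2$ reasons in the same way. Thus both complete the protocol, and cheating gains $P_3$ almost nothing.

\subsection{Applications}

With three or more players, every correlated equilibrium is the outcome of a $2^{-k}$-sequential equilibrium of cheap talk. So is every communication equilibrium of a Bayesian game whose prior has full support (Corollary~\ref{cor:ce}).

Theorem~\ref{thm:lower} shows that our two restrictions are needed. With three players and $L$ bits of talk, the slack must be at least $2^{-2L-6}$ in some game, even for Nash equilibrium. If $n\le 2t$, it must be at least a constant.

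\subsection{Related Work}

B\'ar\'any \cite{Bar92} and Forges \cite{For90} implement mediators in Nash equilibrium with four players. Gerardi \cite{Ger04} obtains sequential equilibrium with five. The closest result to ours is that of Geffner and Halpern \cite{GH23}, who obtain it with four players, and with $n>3t$ for their notion of resilience to coalitions. These results concern one-shot games. The implementation in \cite{GH23} has no slack and uses only private channels, and in that setting $n>3t$ is necessary \cite{ADH08}.

For three players with private and public messages, Ben-Porath \cite{BP03} stated a sequential implementation under the assumption that a worse equilibrium is available as a punishment. The proof contains an error, and the known repair needs four players (see \cite{ADH08,GH23}). Chen \cite{Chen23} treats three players using unforgeable messages and a similar punishment. For dynamic games with three or more players, Heller, Solan and Tomala \cite{HST12} and Liu \cite{Liu17} remove the mediator under Nash-type solution concepts.

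For two computationally bounded players, Dodis, Halevi and Rabin \cite{DHR00} implement correlated equilibria in computational Nash equilibrium. Hub\'a\v{c}ek, Nielsen and Rosen \cite{HNR13} show that empty threats cannot always be avoided there. Halpern, Pass and Seeman \cite{HPS16} transfer sequential equilibria from an ideal game to a cryptographic one, for a computational variant of the concept. Our players are unbounded, and their information sets are the literal ones.

Several ideas we use have precedents. Off-path beliefs under which the others still play the intended equilibrium are central to \cite{Ger04,GH23}. That undetectable deviations turn Nash outcomes into sequential ones is familiar from private monitoring \cite{Sek97}. Fake rounds are used in rational secret sharing \cite{HT04,KN08}. The leakage to honest parties in Example~\ref{ex:chicken} is the subject of \cite{AOP20}. Appendix~\ref{app} is assembled from standard techniques, which are credited there.

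\subsection{Future Work}

Our results are information-theoretic and use private channels. They say nothing new about two computationally bounded players. At information sets that honest talk cannot produce, our strategies come from a fixed-point argument and need not be efficient. Finally, our players regard a rare drill as likelier than a deviation, as Bayes' rule requires in equilibrium. It would be interesting to know what can be implemented when mistakes occur at a noticeable rate.

\section{Game Theory Definitions}

Throughout there are $n$ \emph{parties} and a threshold $t\ge1$. Except in Section~\ref{sec:lower} we assume $2t<n$. A \emph{coalition} is a nonempty set $K$ of at most $t$ parties, and the remaining parties are its \emph{outsiders}. The \emph{players} of a game are the blocks of a partition of the parties into coalitions. When $t=1$, players and parties coincide.

\subsection{Multistage Games}

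A \emph{game} consists of finitely many stages. In each stage the players choose actions from finite sets. Chance then draws a hidden state and one signal for each player, from a finitely supported distribution that may depend on the history. Histories that chance rules out are deleted. An \emph{information set} of a player is the list of his own actions and signals so far. Payoffs are functions of the complete history with values in $[0,1]$. Strategies are behavioral.

\subsection{Sequential Equilibrium}

A belief system $\mu$ is \emph{consistent} with a profile $\sigma$ if there are completely mixed profiles that converge to $\sigma$ and whose Bayesian beliefs converge to $\mu$.

\begin{definition}[$\eta$-sequential equilibrium]
A profile $\sigma$ is an \emph{$\eta$-sequential equilibrium} if, for some consistent $\mu$, no player at any information set can raise his conditional expected payoff by more than $\eta$ by changing his continuation strategy.
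\end{definition}

For $\eta=0$ this is sequential equilibrium, which exists in every finite game with perfect recall \cite{KW82}. The consistent pairs $(\sigma,\mu)$ form a compact set, and conditional payoffs are continuous on it. Hence a limit point of $\eta_m$-sequential equilibria with $\eta_m\to\eta$ is $\eta$-sequential.

\subsection{Stable Profiles}

The following condition lets us confine attention to beliefs given by Bayes' rule. An information set is \emph{reached} if it has positive probability under $\sigma$.

\begin{definition}[Stable profile]
Let $I$ be a reached information set of player $K$. Condition on $I$, and let $K$ switch to a continuation strategy $\pi$ while the others follow $\sigma$. The \emph{gain} of $\pi$ is the resulting change in the expected payoff of $K$. Its \emph{exposure} is the probability that another player ever arrives at an information set that is not reached. The profile $\sigma$ is \emph{$\eta$-stable} if gain plus exposure is at most $\eta$ for all such $K$, $I$ and $\pi$.
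\end{definition}

\begin{lemma}\label{lem:complete}
If $\sigma$ is $\eta$-stable, then some $\eta$-sequential equilibrium agrees with $\sigma$ at every reached information set.
\end{lemma}

\begin{proof}
For $\zeta>0$, form a game in which chance makes the move at each reached information set, following $\sigma$ with probability $1-\zeta$ and moving uniformly otherwise. Take a sequential equilibrium of this game. Together with the chance moves it gives a consistent pair for the original game. Let $(\sigma^*,\mu^*)$ be a limit point of these pairs as $\zeta\to0$.

By perfect recall, once a player is at an information set that is not reached, none of his later ones is reached. There he controls all his remaining moves in the auxiliary games, so $\sigma^*$ is optimal for him.

At a reached information set, $\mu^*$ is the Bayesian belief under $\sigma$, and $\sigma^*$ yields the same payoff as $\sigma$. A deviation produces the same play against $\sigma^*$ as against $\sigma$ until another player leaves his reached information sets. So against $\sigma^*$ it earns at most its gain plus its exposure.
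\end{proof}

\section{The Cryptographic Setting}

\subsection{Protocols as Games}

A \emph{protocol} is a fixed sequence of \emph{slots}. In each slot one specified party sends a string of specified length, either privately to a specified party or publicly to all. Party $i$ has an input string $x_i$ and a uniformly random tape. Its program specifies its messages and its output $y_i$ for every possible sequence of incoming messages. The \emph{size} of the protocol is the total circuit size of the programs. In a game, each slot is a stage in which the player who owns the sender chooses the string freely.

The \emph{view} of a coalition $K$ at time $r$ consists of its members' inputs and tapes and the messages they sent or received in the first $r$ slots. We write $\Pr_x$ for probabilities in the honest execution on input $x$. A view $v$ is \emph{plausible} if $\Pr_x[v]>0$ for some $x$. A \emph{continuation} is an arbitrary randomized rule for the later messages of $K$.

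\subsection{Sequential Security}

Let $f$ be a randomized function, and write $f(y|x)$ for the probability that it maps $x=(x_1,\dots,x_n)$ to $y=(y_1,\dots,y_n)$. A coalition that deals with a trusted party is in one of two positions: it has yet to submit its input, or it has received its output. We require every honest view to be nearly a mixture of such positions.

\begin{definition}[Conditional and sequential security]\label{def:sec}
A protocol is \emph{$\eps$-conditionally secure} for $f$ if its honest outputs on $x$ are distributed as $f(x)$ and the following holds for every coalition $K$. For each time $r$ one can assign a \emph{label} $h$ to each honest execution. Each label is \emph{bad}, \emph{open}, or \emph{closed at} some value $y_K$. Labels that are not bad are open at time $0$ and closed at the end. For every view $v$ of $K$ at time $r$, and every $x$ that agrees with $v$:
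\begin{itemize}
\item[(a)] $\Pr_x[v,\ h\text{ is bad},\ y]\le\eps\Pr_x[v,y]$ for every output $y$.
\item[(b)] If $h$ is not bad, then $\Pr_x[v,h,y]=\lambda(v,h)f(y|x)$ for a number $\lambda(v,h)$ that does not depend on $x$ or $y$. If $h$ is closed at $y_K$, this applies to the $y$ that extend $y_K$, and other $y$ have probability $0$.
\item[(c)] If $h$ is not bad and $\lambda(v,h)>0$, then every continuation $B$ has a simulator $S$, not depending on $x_{-K}$, for which the following experiments have statistical distance at most $\eps$.
\begin{itemize}
\item \emph{Real.} Condition the honest execution on $(v,h)$, and let $K$ follow $B$ from time $r$. Output the final view of $K$ and $y_{-K}$.
\item \emph{Ideal.} If $h$ is open, $S$ chooses $x'_K$ and $y$ is drawn from $f(x'_K,x_{-K})$. If $h$ is closed at $y_K$, then $y$ is drawn from $f(x)$ conditioned on $y_K$. In both cases $S$ receives $y_K$ and produces a view. Output this view and $y_{-K}$.
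\end{itemize}
\end{itemize}
The protocol is \emph{$\eps$-sequentially secure} if in addition:
\begin{itemize}
\item[(d)] In each real experiment of (c), with probability at least $1-\eps$, every coalition disjoint from $K$ has a plausible final view.
\end{itemize}
\end{definition}

\subsection{Replacing a Trusted Party}

A \emph{call} to $f$ is a stage in which each player $K$ chooses $x_K$ and receives $y_K$, where $y$ is drawn from $f(x)$. We require that the payoffs, and the chance moves of the other stages, do not depend directly on $(x,y)$.

Let $G$ be a game containing a call to $f$, and let $G^\Pi$ be obtained by replacing this call with the slots of a protocol $\Pi$. A profile $\sigma$ of $G$ gives a profile $\sigma^\Pi$ of $G^\Pi$. Each player follows $\sigma$ up to the call, draws tapes, runs $\Pi$ on the prescribed input, and resumes $\sigma$ as if the call had returned the output of $\Pi$. By Kuhn's theorem we may regard $\sigma^\Pi$ as a behavioral profile that agrees with $\sigma$ before the call.

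\begin{theorem}\label{thm:transfer}
Let $\sigma$ be $\eta$-stable in $G$, and suppose that each player's input to the call is a deterministic function of his information set. Let $\Pi$ be $\eps$-sequentially secure for $f$, with $\eps<1$. Then $\sigma^\Pi$ is $(\eta+5\eps)$-stable in $G^\Pi$, and it induces the same distribution on the other stages as $\sigma$.
\end{theorem}

\begin{proof}
The last assertion holds because the honest outputs are distributed as $f(x)$. For a player who has followed $\Pi$, the \emph{image} of his information set is the information set of $G$ obtained by keeping only his input and output from the protocol.

\begin{claim}\label{clm:reach}
If player $K'$ has a plausible final view $w$ and the image of his information set is reached under $\sigma$, then his information set is reached under $\sigma^\Pi$.
\end{claim}

\begin{proof}
By (a) and (b), $\lambda(w,h)>0$ for some label $h$ that is closed at the output in $w$. Take a history of $G$ that has positive probability and lies in the image. Let $(x,y)$ be the values at its call. By (b), $\Pr_x[w,y]\ge\lambda(w,h)f(y|x)>0$. So this history, with an honest execution containing $w$ in place of the call, has positive probability.
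\end{proof}

Fix a reached information set $I$ of player $K$ in $G^\Pi$, and a deviation $\pi$. Gain and exposure are expectations, so we may condition further on the tapes of $K$ and on a label, and then average.

\paragraph{Case 1 -- $I$ lies within the protocol.}
Let $J$ be the information set of $K$ just before the protocol, and let $v$ be its current view. By (a), the label is bad with conditional probability at most $\eps$. This contributes at most $2\eps$.

Fix a label $h$ that is not bad. Let $I'$ be the information set $J$ of $G$ if $h$ is open, and $J$ followed by $(x_K,y_K)$ if $h$ is closed at $y_K$. By (b), the earlier history and the honest outputs have the same joint law given $(J,v,h)$ as they have in $G$ given $I'$. So $I'$ is reached, and following $\sigma^\Pi$ has the same value as following $\sigma$ from $I'$. Here we use that $J$ determines $x_K$.

Define a deviation $\pi'$ from $I'$. It runs the simulator for the behavior of $\pi$ in the protocol, submits the simulator's input if $h$ is open, and afterwards follows $\pi$ as though the simulated view had occurred. By (c), the gain of $\pi$ exceeds that of $\pi'$ by at most $\eps$. By (c), (d) and Claim~\ref{clm:reach}, its exposure exceeds that of $\pi'$ by at most $2\eps$. The total is at most $\eta+5\eps$.

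\paragraph{Case 2 -- $I$ precedes the protocol.}
Then $I$ is also an information set of $G$, with the same beliefs. Let $\pi'$ copy $\pi$ up to the call. There it fixes an arbitrary initial view $v$, which $\pi$ ignores, draws an open label $h$ with probability proportional to $\lambda(v,h)$, and proceeds as in Case 1. By (b), this is the law of the label given that it is not bad, whatever $x_{-K}$ is. Bad labels cost at most $2\eps$, and the total is again at most $\eta+5\eps$.

\paragraph{Case 3 -- $I$ follows the protocol.}
Given a history of $G$ with values $(x,y)$ at the call, the final view and label $(v,h)$ have probability $\Pr_x[v,h,y]/f(y|x)$. By (a), bad labels contribute at most $2\eps$. For any other label this probability is $\lambda(v,h)$, which is the same for all histories in the image of $I$. So the conditional law of the history is the same as in $G$. The other players' views are plausible, and $\pi$ with $v$ fixed is a deviation in $G$. By Claim~\ref{clm:reach}, the total is at most $\eta+2\eps$.
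\end{proof}

\section{Sequentially Secure Computation}

\begin{theorem}\label{thm:compiler}
Let $2t<n$, and let $f$ be computed by a Boolean circuit of size $s$ with uniformly random bits. For every $\kappa$ there is a $2^{-\kappa}$-sequentially secure protocol for $f$ of size $\mathrm{poly}(n,s,\kappa)$.
\end{theorem}

\subsection{Building Blocks}\label{sec:blocks}

Let $\delta$ be the largest power of two with $4n\delta\le2^{-\kappa}$. We use fields $\F=GF(2^\ell)$ with $\ell$ polynomial, and identify the parties with distinct nonzero elements. To \emph{share} $z$ is to give $\varphi(j)$ to each party $j$, where $\varphi$ is a random polynomial of degree at most $t$ with $\varphi(0)=z$.

Arithmetic circuits may have \emph{random gates}, whose values are independent and uniform in $\F$. Each bit of $z\in\F$ is a linear combination of $z,z^2,z^4,\dots,z^{2^{\ell-1}}$. Arithmetic circuits therefore simulate Boolean circuits on encodings with polynomial overhead. The next two lemmas are proved in Appendix~\ref{app}.

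\begin{lemma}\label{lem:base}
Under the hypotheses of Theorem~\ref{thm:compiler}, there is a $2^{-\kappa}$-conditionally secure protocol for $f$ that has polynomial size and uses no bad labels.
\end{lemma}

\begin{lemma}\label{lem:passive}
Every arithmetic circuit is computed by a protocol of polynomial size whose honest executions have the following property for every coalition $K$. The tapes of $K$ are independent of the values of the random gates. Given these tapes, these values and all the inputs, the messages that $K$ receives from outsiders are uniform among the sequences that lead $K$ to its correct outputs.
\end{lemma}

We also use the information checking of \cite{RB89}. A recipient holds a \emph{key} $(\alpha_j,\beta_j)\in\F^2$ for each party $j$, and party $j$ holds a \emph{slip} $(s_j,m_j)\in\F^2$. The slip \emph{passes} if $m_j=\alpha_js_j+\beta_j$. The recipient selects the first $t+1$ passing slips, or the first $t+1$ slips if fewer pass. It interpolates a polynomial of degree at most $t$ through their points $(j,s_j)$. We write $\Dec$ for the value of this polynomial at $0$.

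If $(s_j,m_j)$ passes, then $(s',m')$ passes exactly when $m'-m_j=\alpha_j(s'-s_j)$. So if $\alpha_j$ is uniform given the sender's information, a slip with $s'\ne s_j$ passes with probability $1/|\F|$.

To \emph{seal} a value $N\in\F$ for party $i$, choose uniform keys, and passing slips for a sharing of a uniform element. With probability $\delta$, replace all the slips by uniform ones. Give the keys and $c=N-\Dec$ to party $i$, and the $j$th slip to party $j$. On receiving the slips, party $i$ recovers $N$ as $c+\Dec$.

\begin{lemma}\label{lem:seal}
Let $N$ be sealed for $i$, and let $K$ be a coalition.
\begin{itemize}
\item[(i)] The distribution of the data given to $K$ does not depend on $N$.
\item[(ii)] Every choice of keys and slips has positive probability.
\item[(iii)] Suppose $i\notin K$. Given the data of $K$, and whatever slips $K$ sends, party $i$ recovers $N$ except with probability $\delta+t/|\F|$.
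\end{itemize}
\end{lemma}

\begin{proof}
Only $c$ depends on $N$, so in (i) we may assume $i\in K$. For $\Delta\in\F$, take $\psi$ of degree at most $t$ that vanishes on $K$ and has $\psi(0)=\Delta$. Add $(\psi(j),\alpha_j\psi(j))$ to the $j$th slip, for every $j$. This preserves the distribution of the slips given the keys, the slips of $K$, and the set of passing slips. It adds $\Delta$ to $\Dec$. Hence $c$ is uniform given the other data of $K$.

Part (ii) holds because the slips may be replaced. For (iii), the slips of $K$ are uniform, and are independent of the $\alpha_j$ and of whether replacement occurred. Without replacement, the $n-|K|\ge t+1$ slips of the outsiders pass. Then $\Dec$ changes only if a slip with an altered share passes.
\end{proof}

\subsection{Our Protocol}

Let $\Pi_0$ be the protocol of Lemma~\ref{lem:base}, and let $\Out(x,\rho)$ be its honest output on inputs $x$ and tapes $\rho$. By (b) at time $0$, for every coalition $K$,
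\begin{equation}\label{eq:out}
\Pr[\Out(x,\rho)=y\mid\rho_K]=f(y|x).
\end{equation}

An \emph{instruction} for party $i$ consists of an output and a \emph{script}, which is a string for each slot of $\Pi_0$ in which $i$ sends. Take $|\F|\ge n/\delta$, large enough that one element encodes $(x_i,\rho_i)$, and fix an injective encoding of instructions by nonzero elements.

\begin{itemize}
\item \textsf{Step 1.} Each party $i$ draws a tape $\rho_i$ for $\Pi_0$ and shares $(x_i,\rho_i)$. Independently, it secretly becomes \emph{flagged} with probability $\delta$.
\item \textsf{Step 2.} The parties compute the lottery below, using Lemma~\ref{lem:passive}. A flagged party inputs $1$ and the shares it holds from Step 1. An unflagged party inputs only zeros.
\item \textsf{Step 3.} The parties send their slips privately to the intended recipients. Each party $i$ recovers its \emph{note} $N_i$.
\item \textsf{Step 4.} A party \emph{recites} if it is flagged and its note encodes an instruction. It then sends its script, ignores all incoming messages, and gives the output in its instruction. Every other party $i$ runs $\Pi_0$ with $(x_i,\rho_i)$.
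\end{itemize}

\paragraph{The lottery.}
Draw a set $V$ that contains each party independently with probability $\delta^2$. Draw a uniform transcript $\tau$, that is, a uniform string for each slot of $\Pi_0$. A \emph{drill is called} if both of the following conditions hold.
\begin{enumerate}
\item We have $|V|\le t$, and all parties outside $V$ are flagged. In this case their shares determine $(x,\rho)$, and we put $y=\Out(x,\rho)$.
\item For each $j\in V$, the program of $j$ in $\Pi_0$, run with $(x_j,\rho_j)$ on its incoming messages in $\tau$, sends exactly its messages in $\tau$ and outputs $y_j$.
\end{enumerate}
If a drill is called, the note of each $i\notin V$ encodes $y_i$ and the messages of $i$ in $\tau$. Every other flagged party has the note $0$, and every unflagged party has an independent uniform note. The lottery seals each note for its owner, independently, and outputs the resulting data.

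\subsection{Proof of Theorem~\ref{thm:compiler}}

The protocol has polynomial size. Consider an honest execution. If no drill is called, nobody recites. If one is called, induction over the slots shows that Step 4 has transcript $\tau$. In both cases the outputs are $\Out(x,\rho)$, so they are distributed as $f(x)$.

Fix a coalition $K$, and define two events:
\[
\cN=\{\text{no outsider is flagged}\},\qquad
\cD=\{\text{a drill is called with }V\subseteq K\}.
\]
There are more than $t$ outsiders, so no drill is called on $\cN$. On $\cN$ we use the label of $\Pi_0$ at the corresponding time, which is time $0$ until Step 4 begins. Once Step 2 is complete, executions in $\cD$ get a new label, closed at $y_K$. In all other cases the label is bad.

\paragraph{Property (a).}
By Lemmas~\ref{lem:passive} and~\ref{lem:seal}(i), the view of $K$ through Step 2 is independent of the outsiders' flags, even given $(x,\rho)$. So while Step 2 is incomplete, (a) holds with error $n\delta$.

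For later times, condition on $(x,\rho)$, which fixes $y$, and on the flags of $K$. Let $Z$ consist of the notes of the flagged members of $K$ and the transcript of Step 4. By the same lemmas, the view of $K$ is independent, given $Z$, of $V$, $\tau$ and the outsiders' flags. It therefore suffices to bound the probability of a bad label given $Z$.

All executions without a drill have the same $Z$. They include $\cN$, which has probability at least $1-n\delta$. So at most an $n\delta$ fraction of their weight is bad.

For executions with a drill, fix $V_0=V\cap K$ and $\tau$. These determine $Z$. Let $m=n-|K|$. If a drill can be called with $V=V_0\cup U$ for a set $U$ of outsiders, then one is also called when $V=V_0$ and all outsiders are flagged. The latter event lies in $\cD$, and given $(V_0,\tau)$ its probability is $((1-\delta^2)\delta)^m$. A drill with a given $U$ has probability at most $\delta^{2|U|}((1-\delta^2)\delta)^{m-|U|}$. Summing over $U\neq\emptyset$, the ratio of the bad weight to the weight of $\cD$ is at most
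\[
\Bigl(1+\frac{\delta}{1-\delta^2}\Bigr)^m-1\ \le\ (1+2\delta)^n-1\ \le\ 4n\delta .
\]
This proves (a).

\paragraph{Properties (b) and (c) on $\cN$.}
The event $\cN$ is independent of $(x,\rho)$. In Step 1 the coalition sees at most $t$ shares of each outsider's data, and unflagged outsiders never use the shares they hold. So whatever $K$ does, its interaction in Steps 1--3 is independent of $(x_{-K},\rho_{-K})$. In Step 4 the outsiders run $\Pi_0$, regardless of what came before.

Property (b) is thus inherited from $\Pi_0$. For (c), the simulator first samples the remainder of Steps 1--3, conditioned on the current view. With this part fixed, $B$ is a continuation for $\Pi_0$, and we apply its simulator.

\paragraph{Properties (b) and (c) on $\cD$.}
When $V\subseteq K$, the conditions for a drill involve $(x,\rho)$ only through $(x_K,\rho_K,y_K)$. The same is true of the notes of $K$. Hence, given $(x,\rho)$, the probability of $\cD$ together with any particular honest final view of $K$ depends only on $(x_K,\rho_K,y_K)$. Averaging over $\rho_{-K}$ with \eqref{eq:out} gives (b). It also shows that, given $(v,h)$, the rest of the honest view has a law that does not depend on $(x_{-K},y_{-K})$.

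The simulator samples the rest of the honest view, and feeds the outsiders' messages in it to $B$. The outsiders' messages in Step 3 do not react to $K$. By Lemma~\ref{lem:seal}(iii), all outsiders recover their notes except with probability $n(\delta+t/|\F|)\le2n\delta$. They then recite their parts of $\tau$ and output $y_{-K}$, whatever $K$ does. This proves (c).

\paragraph{Property (d).}
We use the following claim.

\begin{claim}\label{clm:plausible}
Let a coalition $K'$ follow the protocol against arbitrary incoming messages. Suppose that either none of its members is flagged or all of them recite. Suppose also that its output $y_{K'}$ has positive probability under $f(x')$ for some $x'$ extending its input. Then its final view is plausible.
\end{claim}

\begin{proof}
We describe an honest execution on $x'$ with this view. By \eqref{eq:out}, the tapes $\rho_{K'}$ extend to some $\rho$ for which $\Out(x',\rho)$ extends $y_{K'}$. The shares that $K'$ receives from others in Step 1 can take any values. Let all parties outside $K'$ be flagged. Let $V=K'$ in the unflagged case and $V=\emptyset$ in the reciting case. Let $\tau$ be any transcript that agrees with what $K'$ saw in Step 4.

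A drill is then called. In the reciting case the notes of $K'$ are those in the view. In the unflagged case they are uniform, so they can equal those in the view. By Lemma~\ref{lem:seal}(ii), the seals can agree with the outputs of $K'$ in Step 2 and with the slips it received in Step 3. By Lemma~\ref{lem:passive}, its messages in Step 2 then have positive probability. Finally, Step 4 has transcript $\tau$.
\end{proof}

On $\cN$ no outsider is flagged. By (c), except with probability $2^{-\kappa}$, the outsiders' outputs lie in the support of $f(x'_K,x_{-K})$ for some $x'_K$. On $\cD$, except with probability $2n\delta$, all outsiders recite and output their parts of $\Out(x,\rho)$. In both cases Claim~\ref{clm:plausible} applies to every coalition disjoint from $K$. This proves (d), and with it the theorem. \qed

\section{Sequential Equilibria Without a Mediator}

Let $\Gamma$ be a game. A \emph{mediator} $M$ inserts finitely many stages of two kinds at fixed places in $\Gamma$. In a \emph{report} stage, one specified party privately sends the mediator a string of specified length. In an \emph{advice} stage, the mediator sends each party a private string of specified length. These strings are drawn jointly, from a distribution that may depend on all earlier reports and advice.

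The payoffs and chance moves of $\Gamma$ do not depend directly on the inserted stages. We call the resulting game $\Gamma_M$. Other finite message sets are covered by giving a message several names. Simultaneous reports by different players are covered because reports are unobserved. An \emph{outcome} is a distribution over complete histories of $\Gamma$.

\begin{theorem}\label{thm:main}
Let $2t<n$ and let $M$ be a mediator. For every $k$, the stages of $M$ can be replaced by slots carrying $\mathrm{poly}(k)$ bits in total, so that the following holds for every game $\Gamma$, every partition into players of size at most $t$, and every $\eta\ge0$. Every outcome of an $\eta$-sequential equilibrium of $\Gamma_M$ is the outcome of an $(\eta+2^{-k})$-sequential equilibrium of the resulting game $\Gamma_k$.
\end{theorem}

\begin{proof}
Let $d$ be the number of advice stages, and let $\eps$ be a sufficiently small constant multiple of $2^{-k}$, where the constant depends on $d$. We modify $\Gamma_M$ in three steps. Through each step we carry a profile $\sigma$ that is initially completely mixed and $\eta'$-stable, and we preserve its outcome. The modifications of the game do not depend on $\sigma$.

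\paragraph{Step 1 -- Dyadic probabilities.}
Consider one advice stage. For each record of earlier reports and advice, list the possible advice profiles, and let $0=S_0\le S_1\le\cdots$ be their cumulative probabilities. For $U\in[0,1)$, define a rounded rule that gives the $j$th profile probability
\[
2^{-b}\bigl(\lfloor2^bS_j+U\rfloor-\lfloor2^bS_{j-1}+U\rfloor\bigr).
\]
Its average over uniform $U$ is the original rule. Zero probabilities stay zero. For a suitable $b=\log_2(1/\eps)+O(1)$, all other probabilities change by a factor within $1\pm\eps$. The number of distinct rounded rules is bounded independently of $b$.

At the start of the game, let party $1$ report a rounded rule for each advice stage, and let the mediator use these rules. The profile draws them independently, from the law induced by $U$, giving positive probability to every name of a rule. Afterwards it ignores them.

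The outcome is unchanged and the profile is completely mixed, so exposure is zero. Under any rules and any strategies, the probability of each history changes by a factor between $(1-\eps)^d$ and $(1+\eps)^d$. Hence conditional payoffs change by $O(d\eps)$, and the profile is $(\eta'+O(d\eps))$-stable.

\paragraph{Step 2 -- Calls.}
We store the mediator's memory with the parties, as is customary for reactive computation \cite{Gol04}. Take a field with $|\F|\ge n^2/\eps$ in which one element encodes the memory. The memory is shared, and each party $j$ gets a \emph{certificate}. This consists of a fresh key for every party, and of a passing slip for the share of $j$ under every party's key. To read the memory from submitted certificates, accept a share if it passes under the keys of at least $t+1$ parties, and interpolate the first $t+1$ accepted shares. Use a default value if there are fewer.

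An initial call draws a uniform pad for each report stage, gives it to the reporting party, and stores the pads in the memory. A report is now made by publicly announcing its XOR with the pad. Each advice stage becomes a call, to which every party submits its latest certificate and the list of announcements so far. The call takes the list submitted by a majority, or a default if there is none. It reads the memory, decodes the reports, draws and stores the advice, and returns the advice with fresh certificates. The new profile submits these inputs faithfully and otherwise acts as before. Its inputs to the calls are therefore deterministic, and each call has a circuit of size $\mathrm{poly}(k)$.

To check stability, first suppose that the calls use the true memory whatever is submitted. Besides what he saw before, player $K$ now sees his pads, his certificates and the others' announcements. These amount to private randomness, with a law that does not depend on the memory or on the others' reports. So gains are bounded as before. The same description applies to each other player, and the old profile is completely mixed, so exposure is zero.

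In this variant the outsiders' values $\alpha$ are uniform given everything $K$ sees. In the actual game the outsiders form a majority and their shares are accepted. So the two games differ only if an altered share passes under an outsider's key. From any reached information set this has probability at most $dn^2/|\F|\le d\eps$. Stability therefore degrades by at most $2d\eps$.

\paragraph{Step 3 -- Protocols.}
Replace the $d+1$ calls by $\eps$-sequentially secure protocols from Theorem~\ref{thm:compiler}. Work from the last call to the first, so that the inputs to the remaining calls stay deterministic. The result is $\Gamma_k$. By Theorem~\ref{thm:transfer}, each replacement costs at most $5\eps$. The final profile is thus $(\eta'+2^{-k})$-stable. By Lemma~\ref{lem:complete}, the outcome of $\sigma$ is the outcome of an $(\eta'+2^{-k})$-sequential equilibrium of $\Gamma_k$.

\medskip
Now take an $\eta$-sequential equilibrium of $\Gamma_M$, and let $\sigma^m$ be completely mixed profiles that witness the consistency of its beliefs. They have zero exposure, so by continuity $\sigma^m$ is $\eta_m$-stable for some $\eta_m\to\eta$. The three steps give $(\eta_m+2^{-k})$-sequential equilibria of the one finite game $\Gamma_k$, with the same outcomes as the $\sigma^m$. Any limit point is the required equilibrium.
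\end{proof}

Recall that a \emph{communication equilibrium} of a finite Bayesian game is a mediator that maps reported types to recommended actions, and for which truthful reporting and obedience form a Nash equilibrium. A correlated equilibrium is the special case with one type per player.

\begin{corollary}\label{cor:ce}
Consider a finite Bayesian game with at least three players and a prior of full support. Every communication equilibrium outcome is the outcome of a $2^{-k}$-sequential equilibrium with $\mathrm{poly}(k)$ bits of cheap talk. In particular, this holds for every correlated equilibrium of every finite game with at least three players.
\end{corollary}

\begin{proof}
The truthful and obedient profile is a Nash equilibrium, so no gain is possible at a reached information set. If one player misreports, the reported type profile still has positive prior probability. The others therefore stay at reached information sets, and exposure is zero. So the profile is $0$-stable. Apply Lemma~\ref{lem:complete} and then Theorem~\ref{thm:main}.
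\end{proof}

\section{Limits of the Theorem}\label{sec:lower}

An $\eps$-sequential equilibrium is in particular an $\eps$-Nash equilibrium. If $3\le n\le3t$, the parties can be grouped into three players, and if $2\le n\le2t$ they can be grouped into two. The next theorem thus shows that Theorem~\ref{thm:main} needs slack whenever $n\le3t$, and fails whenever $n\le2t$. Part (i) is the familiar obstruction for two players.

\begin{theorem}\label{thm:lower}
Precede the game of Example~\ref{ex:chicken} by slots carrying $L$ bits in total. Suppose an $\eps$-Nash equilibrium has outcome $q$.
\begin{itemize}
\item[(i)] If $P_3$ is absent, then $\eps\ge1/28$.
\item[(ii)] If $P_3$ is present, then $\eps\ge2^{-2L-6}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $s$ consist of the public messages and the messages between $P_1$ and $P_2$. Put $a(s)=\Pr[s,DC]$, $b(s)=\Pr[s,CD]$ and $c(s)=\Pr[s,CC]$. By always playing $D$ after $s$, player $P_1$ gains $(c(s)-2b(s))/7$, and player $P_2$ gains $(c(s)-2a(s))/7$. Consider the deviation of $P_1$ on those $s$ with $b(s)\le a(s)$, and that of $P_2$ on the others. Each gains at most $\eps$, so
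\begin{equation}\label{eq:min}
\sum_s\min\{a(s),b(s)\}\ \ge\ \tfrac14-7\eps .
\end{equation}

Without $P_3$, the two actions are independent given $s$. Since $DD$ never occurs, every term of the sum vanishes. This proves (i).

For (ii) we may assume $\eps\le1/56$, so that the sum is at least $1/8$. Choose $s$ with the largest term. Then $s$ extends to full transcripts $\tau$ and $\tau'$ for which $\Pr[\tau,DC]$ and $\Pr[\tau',CD]$ are both at least $2^{-L}/8$. Let $P_3$ speak to $P_1$ as in $\tau$, to $P_2$ as in $\tau'$, and in public as in $s$.

Consider the play in which $P_1$ moves as in $\tau$, player $P_2$ moves as in $\tau'$, and both choose $D$. The probabilities of the moves of $P_1$ along this play have product at least $\Pr[\tau,DC]$. Those of $P_2$ have product at least $\Pr[\tau',CD]$. So $P_3$ earns at least $2^{-2L}/64$, whereas in equilibrium he earns $0$.
\end{proof}

\appendix

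\section{Passive and Conditional Security}\label{app}

The protocols below combine polynomial sharing \cite{BGW88}, information checking \cite{RB89}, multiplication triples and their verification \cite{Bea91,BDOZ11}, dispute control \cite{BH06}, and the opening of failed preprocessing \cite{IOZ14}. We give proofs because the usual security statements do not condition on arbitrary honest views.

Fix coefficients $c_j$ such that $\varphi(0)=\sum_jc_j\varphi(j)$ for every polynomial $\varphi$ of degree at most $2t$.

\subsection{Proof of Lemma~\ref{lem:passive}}

Each party shares its inputs. For a random gate, each party shares a uniform element, and the sharings are added. Linear gates are computed locally. For a product, each party $j$ shares the product of its two shares, and these sharings are combined with the coefficients $c_j$.

To deliver to party $i$ a value shared by $\varphi$, every party first sends a fresh uniform mask to every other party. Party $j$ then sends to $i$ the term $c_j\varphi(j)$, plus the masks it sent, minus the masks it received. Party $i$ adds the $n$ terms.

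Each random gate has a uniform summand from an outsider, so the gates are independent of the tapes of $K$. Apart from the final terms, $K$ receives only masks and at most $t$ points of each fresh polynomial. These are uniform, and independent of the inputs, the random gates and the tapes of $K$. The masks exchanged among the outsiders make their final terms uniform, subject to the one linear condition that the output is correct. \qed

\subsection{Sampling Correlated Randomness}

\begin{lemma}\label{lem:setup}
Let $R=(R_1,\dots,R_n)$ be the output of an arithmetic circuit with no inputs. There is a protocol of polynomial size whose honest outputs are distributed as $R$, with the following property. Fix a coalition $K$, a plausible view and a continuation. Except with conditional probability $n^2/|\F|$, the final view of $K$ determines a value $r_K$ such that, given this view, the outsiders' outputs are distributed as $R_{-K}$ conditioned on $R_K=r_K$. For the honest continuation there is no exception.
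\end{lemma}

\begin{proof}
The protocol consists of \emph{attempts}, which use independent parts of the tapes. Within an attempt, each dealing and each opening is followed by public slots in which any party may complain. A complaint ends the attempt.

\paragraph{Dealing and opening.}
To \emph{deal} $z$, a party chooses a random symmetric polynomial $Q(X,Y)$ of degree at most $t$ in each variable, with $Q(0,0)=z$. It sends the row $g_j=Q(j,\cdot)$ to each party $j$, whose share is $g_j(0)$. Each pair $i,j$ exchanges $g_i(j)$ and $g_j(i)$, and complains if they differ. Any $t$ rows of an honest dealing are independent of $z$.

If no outsider complains, the outsiders' shares lie on a polynomial of degree at most $t$. To see this, interpolate $Q'$ in $X$ so that $Q'(i,\cdot)=g_i$ for $t+1$ outsiders $i$. For each outsider $j$, the polynomials $Q'(\cdot,j)$ and $g_j$ agree at these $t+1$ points, so $g_j(0)=Q'(0,j)$. The polynomial $Q'(0,\cdot)$ defines the value dealt and the \emph{correct} shares of all parties.

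To \emph{open} a value to a party, everyone sends it their shares. It complains unless all $n$ lie on a polynomial of degree at most $t$. So an outsider complains exactly when it receives an incorrect share.

\paragraph{One attempt.}
The circuit is evaluated as in the proof of Lemma~\ref{lem:passive}, with dealing in place of sharing. Each product $z$ of values $u$ and $w$ is checked at once, as follows. The parties generate a random value $a$ and compute its product $z'$ with $w$. They then generate a random value $\gamma$ and open it to all. Finally they open $p=\gamma u+a$ and then $\gamma z+z'-pw$ to all, and complain if the latter is nonzero. When the whole circuit has been evaluated, each output is opened to its owner. An honest attempt has no complaints.

Fix a set $T\supseteq K$ of exactly $t$ parties, and let $K$ also see the correct shares of $T$. An opened polynomial is determined by these shares and the opened value. We have $z=uw+e$ and $z'=aw+e'$, where $e$ and $e'$ are determined by the view of $K$ before $\gamma$ is generated. The values opened in a check are $\gamma$, which is uniform; $p$, which is masked by $a$; and $\gamma e+e'$. The outsiders' complaints are also determined by the view of $K$.

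Two things follow, for every strategy of $K$ and given any view it has before the outputs are opened. First, the values $\xi$ of the circuit's random gates are uniform. Second, a check with $e\ne0$ whose $\gamma$ has not yet been generated passes with probability at most $1/|\F|$. A plausible view contains no nonzero error, so from such a view the first nonzero $e$ in an attempt survives with probability at most $1/|\F|$.

If every $e$ is zero, opening the outputs reveals only $R_K(\xi)$ to $K$. If the attempt then ends without a complaint, the outsiders hold $R_{-K}(\xi)$, which has the required conditional law.

\paragraph{Failed attempts.}
After a complaint, everyone publishes their tape for the attempt and the private messages they received in it. For each slot, compute from the sender's published data what it should have sent. Compare this with the public message, or with the receiver's claim. There is a discrepancy, since otherwise the data would describe an honest attempt with a complaint. Take the first one.

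If it is in a private slot, all messages between those two parties are sent publicly in later attempts. If it is in a public slot, the sender is \emph{retired}. Messages to a retired party are sent publicly, and everyone computes its messages from the all-zero tape.

A private discrepancy always involves a member of $K$, and only members of $K$ are retired. So $K$ learns nothing extra, and the analysis above applies to every later attempt. Each failure makes a new link public or retires a new party. Hence one of the first $\binom n2+n+1\le n^2$ attempts succeeds, and the parties use the first that does. A union bound gives the stated error.

To fix the schedule, reserve slots for all attempts and publications, and pair each private slot with a public one. Unneeded slots are filled with zeros and ignored. If every attempt fails, the programs use default outputs.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:base}}

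Write $f$ as an arithmetic circuit with one input and one output for each party. Its input gates read every field element as a legal input, by taking the leading bits.

\paragraph{The protocol.}
Each party $i$ holds a uniform $\alpha_{ij}$ for each $j$. An \emph{authenticated sharing} $[z]$ is a sharing $\varphi$ of $z$ in which party $i$ also holds fresh uniform values $\beta_{ij}$, and party $j$ holds $\alpha_{ij}\varphi(j)+\beta_{ij}$ for every $i$. Affine functions of authenticated sharings can be computed locally. To open $[z]$ to a party, everyone sends it their slips, and it computes $\Dec$.

The parties first use Lemma~\ref{lem:setup} to sample the $\alpha_{ij}$ and the following authenticated sharings, in which $r_i$, $r$, $a$ and $b$ are uniform:
\begin{itemize}
\item $[r_i]$ for each party $i$, with $r_i$ given to $i$;
\item $[r]$ for each random gate;
\item $[a]$, $[b]$ and $[ab]$ for each product.
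\end{itemize}
Each party then announces $x_i-r_i$ publicly, which yields $[x_i]$. To multiply $[u]$ and $[w]$, the parties open $u-a$ and $w-b$ to everyone and set
\[
[uw]=(u-a)(w-b)+(u-a)[b]+(w-b)[a]+[ab].
\]
Finally each output is opened to its owner. Honest outputs are distributed as $f(x)$. The label is open until the last announcement has been made, and closed at $y_K$ from then on.

\paragraph{Analysis.}
The sampling phase does not involve the inputs. Condition on a view of this phase for which the conclusion of Lemma~\ref{lem:setup} holds, and on the shares of a set $T\supseteq K$ of size $t$. The following are then independent and uniform: the outsiders' masks $r_i$, the random gates, the values $a$ and $b$, and the $\alpha_{ij}$ with $i\notin K$.

Consider the experiment in which the outsiders always obtain the correct value from an opening. Their announcements, and the values $u-a$ and $w-b$, are uniform. They are independent of $x_{-K}$, of the random gates and of the outsiders' $\alpha_{ij}$. The slips sent to $K$ in an opening are determined by the opened value, the shares of $T$ and the keys of $K$. The outputs are distributed as $f(x'_K,x_{-K})$, where $x'_K$ is defined by the announcements and masks of $K$.

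So the view of $K$ is generated without reference to $x_{-K}$ or the random gates up to the last announcement, and from $y_K$ alone afterwards. For honest executions this gives (b). For (c), the simulator conditions this process on the given view, and continues it against $B$. If the label is open, it submits $x'_K$ when the announcements are complete.

The real experiment differs from this one only if Lemma~\ref{lem:setup} fails, or if an outsider receives a passing slip with an altered share. In the modified experiment the outsiders' $\alpha_{ij}$ are uniform given the entire view of $K$. Each such slip therefore passes with probability $1/|\F|$. The total error is at most $(n^2+W)/|\F|$, where $W$ is the number of slips sent. Since $W$ is polynomial in $n$, $s$ and $\ell$, a polynomial $\ell$ makes the error at most $2^{-\kappa}$. \qed

\end{document}
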